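\documentclass[a4paper]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\field}{\mathbb{K}}
\newcommand{\Sub}{\operatorname{Sub}^{\mathrm{fi}}_\Gamma}
\newcommand{\fx}{\operatorname{fx}}
\newcommand{\coreb}{cheap $1$-rebuilding property}

\begin{document}

\title{An elementary proof of cheap $1$-rebuilding for inner-amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Uschold proved the \coreb\ for finitely generated, virtually torsion-free,
  residually finite groups that are inner-amenable but not amenable.
  We give a short proof directly from the definitions. Two averaging arguments
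  produce a generating list in which each later entry conjugates an earlier
  entry of infinite order to another one. These relations allow us to write
  down the rebuildings explicitly. Neither the structure theory of
  inner-amenable groups nor a combination theorem for rebuildings is needed.
\end{abstract}

\section{Introduction}

Lück's approximation theorem~\cite{Lueck} recovers the $\ell^2$-Betti numbers
of a residually finite group~$\Gamma$ of type~$F_\infty$ from the rational
homology of finite index subgroups~$\Gamma_i$. Much less is known about
the quotients
\begin{equation}\label{eq:gradients}
  \frac{\dim_\field H_j(\Gamma_i,\field)}{[\Gamma:\Gamma_i]}
  \quad\text{and}\quad
  \frac{\log |H_j(\Gamma_i,\Z)_{\mathrm{tors}}|}{[\Gamma:\Gamma_i]},
\end{equation}
where $\field$ is an arbitrary field. Abért, Bergeron, Fr\k{a}czyk and Gaboriau
showed that both tend to zero along all Farber sequences, for all $j\le\alpha$,
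if $\Gamma$ is of type~$F_{\alpha+1}$ and has the \emph{cheap
$\alpha$-rebuilding property} \cite[Theorem~10.20]{ABFG}. For $\alpha=1$, this
property concerns the $1$-skeleta of finite coverings of a classifying space.
One has to replace them by graphs that are smaller by a factor of order~$T$,
using maps whose norms are polynomial in~$T$ (see Appendix~\ref{sec:def}).

We consider the following class of groups. By a \emph{mean} on a set, we
understand a finitely additive probability measure defined on all its subsets.

\begin{defi}[inner amenability]
  A group is \emph{inner-amenable} if it carries a conjugation-invariant mean
  that vanishes on singletons.
\end{defi}

\subsection*{Main results}

We give a new proof of the following theorem of Uschold
\cite[Theorem~1.2]{Uschold}.

\begin{thm}[Theorem~\ref{thm:main}]\label{thm:intro}
  Every non-amenable, inner-amenable group that is finitely generated,
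  residually finite and virtually torsion-free has the \coreb.
\end{thm}

If such a group is finitely presented, the quotients~\eqref{eq:gradients}
therefore tend to zero for $j=1$. Our proof passes through a condition on
generators.

\begin{defi}[conjugation chain]\label{def:chain}
  A \emph{conjugation chain} for~$\Gamma$ is a list $t_1,\dots,t_d$ of distinct
  elements generating~$\Gamma$ such that $t_1$ has infinite order and, for each
  $i\ge 2$, there are elements $a_i,b_i\in\{t_1,\dots,t_{i-1}\}$ of infinite
  order with
  \[
    a_i\, t_i = t_i\, b_i .
  \]
\end{defi}

We show that the groups in Theorem~\ref{thm:intro} have conjugation chains
(Theorem~\ref{thm:chain}), and that conjugation chains yield cheap
$1$-rebuildings (Theorem~\ref{thm:rebuild}). Both steps are proved in full.

The original proof has two substantial inputs. The first is Tucker-Drob's
structure theory of inner-amenable groups \cite[Theorem~4.3]{TD}, from which
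Uschold extracts a chain of finitely generated $q$-normal subgroups. Each
inclusion in this chain gives an action on a graph. The second input, applied
to these actions, is the combination theorem for cheap rebuilding
\cite[Theorem~F]{ABFG}. It rests on the Borel construction and an effective
version of Geoghegan's Rebuilding Lemma. Our argument uses neither input, and
it produces an explicit constant.

The ideas we use have the following sources. Playing an invariant mean against
non-amenable centralisers is Tucker-Drob's method~\cite{TD}, and our
conjugation chain is an element-wise counterpart of the $q$-normal chain in
\cite[Theorem~3.3]{Uschold}. Sliding edges along commuting generators goes back
to Gaboriau's work on cost~\cite{Gaboriau}. Abért, Gelander and Nikolov carried
it out in finite Schreier graphs, with polynomial bounds on path lengths
\cite[Theorem~7 and Section~4]{AGN}. We use their move for conjugation
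relations, bound its operator norm, and then collapse arcs as one does for the
group~$\Z$ \cite[Lemma~10.10]{ABFG}. Our contribution is to see that these
steps suffice and fit together directly.

Two later results are related. Li, Löh, Moraschini, Sauer and Uschold proved a
combination theorem for an algebraic variant of cheap rebuilding; they point
out that there is no obvious implication between their property and the one
considered here~\cite{LLMSU}. Tucker-Drob proved that all $\ell^2$-Betti
numbers of countable inner-amenable groups vanish~\cite{TD26}, by Hilbert
module methods that do not address rebuildings.

\subsection*{Organisation of this article}

Section~\ref{sec:inner} constructs conjugation chains, and
Section~\ref{sec:rebuild} turns them into rebuildings. The two parts are
combined in Section~\ref{sec:application}. The definitions concerning
rebuildings are collected in Appendix~\ref{sec:def}.

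\section{Inner-amenable groups}
\label{sec:inner}

We write $C(x)$ for the centraliser of~$x$ in~$\Gamma$, and $I\subseteq\Gamma$
for the set of elements of infinite order. Bounded functions can be integrated
against a mean, and the integral is invariant under every bijection that
preserves the mean.

The first lemma is a standard convolution argument; compare
\cite[Proposition~2.3]{DTW}.

\begin{lemma}[elements of infinite order]\label{lem:mean}
  If $\Gamma$ is inner-amenable and virtually torsion-free, then $\Gamma$ has a
  conjugation-invariant mean~$\nu$ with $\nu(I)>0$.
\end{lemma}

\begin{proof}
  Let $\mu$ witness inner amenability and define the mean
  $\nu(A)\coloneqq\int_\Gamma \mu(xA)\,d\mu(x)$. For $t\in\Gamma$, we have
  $\mu(xtAt^{-1})=\mu(t^{-1}xtA)$. Integrating over~$x$ gives
  $\nu(tAt^{-1})=\nu(A)$. Let $\Gamma_0$ be a torsion-free subgroup of finite
  index. Since $\mu$ vanishes on singletons,
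  \[
    \nu(I)\ge\nu(\Gamma_0\setminus\{e\})
    =\int_\Gamma\mu(x\Gamma_0)\,d\mu(x)
    =\sum_{Q\in\Gamma/\Gamma_0}\mu(Q)^2>0. \qedhere
  \]
\end{proof}

The second lemma is a form of a classical fact, usually attributed to
Rosenblatt; see also \cite[Lemma~4.2]{TD}. We include the usual proof.

\begin{lemma}[non-amenable centralisers]\label{lem:centralisers}
  Let $\nu$ be a conjugation-invariant mean on~$\Gamma$, and let $L\le\Gamma$
  be non-amenable. Then the set
  \[
    D(L)\coloneqq\{x\in\Gamma\mid L\cap C(x)\text{ is non-amenable}\}
  \]
  satisfies $\nu(D(L))=1$.
\end{lemma}

\begin{proof}
  The group~$L$ acts by conjugation on $B\coloneqq\Gamma\setminus D(L)$. In each
  orbit, pick a point~$x$ and a left-invariant mean on its stabiliser
  $L\cap C(x)$. Regard it as a mean~$m_x$ on~$L$, and put
  $m_{lxl^{-1}}(A)\coloneqq m_x(l^{-1}A)$ for $l\in L$ and $A\subseteq L$. This
  is well defined because $m_x$ is invariant under the stabiliser. We obtain
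  $m_{lyl^{-1}}(lA)=m_y(A)$ for all $y\in B$. Hence
  \[
    A\longmapsto\int_B m_y(A)\,d\nu(y)
  \]
  is a left-invariant, finitely additive measure on~$L$ of total
  mass~$\nu(B)$. As $L$ is non-amenable, this mass is zero.
\end{proof}

\begin{thm}[existence of conjugation chains]\label{thm:chain}
  Let $\Gamma$ be virtually torsion-free, inner-amenable and non-amenable, with
  a finite generating set~$S$. Then $\Gamma$ has a conjugation chain of length
  at most $3(|S|+1)$.
\end{thm}

\begin{proof}
  Take $\nu$ from Lemma~\ref{lem:mean} and put $S'\coloneqq S\cup\{e\}$. The
  set~$I$ meets every finite intersection of sets of measure~$1$. By
  Lemma~\ref{lem:centralisers}, we can thus choose first
  $x\in I\cap D(\Gamma)$, so that $C(x)$ is non-amenable, and then
  \[
    y\in I\cap\bigcap_{s\in S'} s\,D(C(x))\,s^{-1}.
  \]
  For $s\in S'$, put $y_s\coloneqq s^{-1}ys\in I$. The group $C(x)\cap C(y_s)$
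  is non-amenable, hence infinite. As $\Gamma$ is virtually torsion-free, this
  group contains an element $z_s\in I$. Now the relations
  \[
    x\,z_s=z_s\,x,\qquad z_s\,y_s=y_s\,z_s,\qquad y_e\,s=s\,y_s
  \]
  show that the list
  \[
    x,\quad (z_s)_{s\in S'},\quad (y_s)_{s\in S'},\quad (s)_{s\in S}
  \]
  is a conjugation chain, once we keep only the first occurrence of each
  element.
\end{proof}

\section{A rebuilding induced by a conjugation chain}
\label{sec:rebuild}

Fix a conjugation chain $t_1,\dots,t_d$ for~$\Gamma$, and a
$K(\Gamma,1)$-complex~$X$ with one vertex and with one edge for each~$t_i$. Let
$Y\to X$ be the covering associated with a subgroup~$\Lambda$ of finite
index~$n$. Its $1$-skeleton is a Schreier graph: it has the $n$ vertices
$v\in\Lambda\backslash\Gamma$ and the $dn$ edges $[v,t_i]$, where $[v,t_i]$ runs
from~$v$ to~$vt_i$. More generally, for a word~$w$ in the letters~$t_i^{\pm1}$,
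we denote by $[v,w]$ the path that starts at~$v$ and reads~$w$, and also its
cellular chain.

All norms are $\ell^2$-operator norms with respect to the bases of cells.
Suppose that a linear map sends each cell to zero or, up to sign, to a cell,
and that no cell is hit more than $k$~times. Then its norm is at
most~$\sqrt{k}$, by the Cauchy--Schwarz inequality.

\begin{lemma}[norms of families of paths]\label{lem:norm}
  Let $W$ be a set of words of length at most~$\ell$, and choose $w_v\in W$ for
  each vertex~$v$ of~$Y$. The linear map $C_0(Y)\to C_1(Y)$ given by
  $v\mapsto[v,w_v]$ has norm at most $\ell\cdot|W|$.
\end{lemma}

\begin{proof}
  For $w\in W$ and a position~$j$ in~$w$, consider the map that sends $v$ to the
  signed $j$-th edge of $[v,w]$ if $w_v=w$, and to zero otherwise. Since the
  letters act on the vertices by permutations, no edge is hit twice. So this
  map has norm at most~$1$. The map in the statement is the sum of these at most
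  $\ell\cdot|W|$ maps.
\end{proof}

\begin{thm}[rebuilding along a conjugation chain]\label{thm:rebuild}
  A residually finite group~$\Gamma$ with a conjugation chain of length~$d$ has
  the \coreb. For the complex~$X$ above, one can take $\kappa_X=3d$.
\end{thm}

\begin{proof}
  Let $T\ge1$ and $N\coloneqq\lceil T\rceil$. Let $U$ be the set of all
  $\Lambda\in\Sub$ such that
  \[
    \sum_{k=1}^{N-1}\fx_{\Gamma,a^k}(\Lambda)<\frac1N
    \quad\text{for all $a\in\{t_1,\dots,t_d\}$ of infinite order.}
  \]
  The set~$U$ is conjugation-invariant, and every Farber sequence eventually
  lies in it. It is open because $\Sub$ is discrete
  (Remark~\ref{rem:discrete}). Thus $U$ is a Farber neighbourhood. Given
  $\Lambda\in U$, we construct a $1$-rebuilding of~$Y$ of quality $(T,3d)$.

  \smallskip
  \emph{Step 1: Marking vertices.}
  Each $a\in\{t_1,\dots,t_d\}$ of infinite order permutes the vertices of~$Y$.
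  Cut each of its cycles, of length~$\ell$ say, into $\lceil\ell/N\rceil$ runs
  of at most~$N$ consecutive vertices, and mark the last vertex of each run.
  The cycles with $\ell\ge N$ receive at most $2n/N$ marks in total. The other
  cycles receive one mark each, and there are fewer than $n/N$ of them since
  $\Lambda\in U$. Hence the set~$M$ of vertices marked for some~$a$ satisfies
  \begin{equation}\label{eq:marks}
    |M|\le 3dn/T .
  \end{equation}
  Moreover, for each such~$a$ and each vertex~$v$,
  \[
    k_a(v)\coloneqq\min\{k\ge0\mid va^k\in M\}<N .
  \]

  \smallskip
  \emph{Step 2: Sliding edges.}
  For $i\ge2$, define $f_i\colon Y^{(1)}\to Y^{(1)}$ to be the identity on all
  vertices and on all edges with label other than~$t_i$, and let
  \[
    f_i([v,t_i])\coloneqq[v,\,a_i^{k}\,t_i\,b_i^{-k}],
    \quad\text{where } k=k_{a_i}(v).
  \]
  This path ends at~$vt_i$, because $a_i^kt_ib_i^{-k}=t_i$ in~$\Gamma$. Its
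  middle edge starts in~$M$, and its other edges have labels among
  $t_1,\dots,t_{i-1}$. Also, $f_i$ fixes every edge that starts in~$M$.

  Applying $f_d,f_{d-1},\dots,f_2$ in turn thus removes the edges labelled
  $t_d,t_{d-1},\dots,t_2$, except for those starting in~$M$. That is,
  $f\coloneqq f_2\circ\dots\circ f_d$ maps $Y^{(1)}$ into the subgraph~$Z$
  consisting of all vertices, all $t_1$-edges and all edges that start in~$M$.
  (If $d=1$, then $f$ is the identity.)

  The definition of~$f_i$ involves at most $N$ words, each of length at most
  $2N-1$. By Lemma~\ref{lem:norm}, the map induced by~$f_i$ on $C_1(Y)$ has norm
  at most $1+N(2N-1)\le2N^2$.

  \smallskip
  \emph{Step 3: Collapsing arcs.}
  Delete from the $t_1$-cycles the edges that start in~$M$. What remains is a
  disjoint union of arcs, possibly single points, containing all vertices. Each
  arc has at most $N$ vertices, of which precisely the last one is marked. Let
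  $p_v\coloneqq[v,t_1^{k_{t_1}(v)}]$ be the path from~$v$ to the end~$r(v)$ of
  its arc.

  Let $c\colon Z\to Y'$ collapse each arc to its marked vertex. The graph~$Y'$
  has vertex set~$M$. Its edges are the $[v,t_i]$ with $v\in M$, now running
  from~$v$ to~$r(vt_i)$. Define
  \begin{itemize}
    \item $\mathbf g\coloneqq c\circ f\colon Y^{(1)}\to Y'$;
    \item $\mathbf h\colon Y'\to Y^{(1)}$ as the inclusion on~$M$, sending the
      edge $[v,t_i]$ to the path $[v,t_i]$ followed by~$p_{vt_i}$;
    \item $\mathbf P\colon[0,1]\times Y^{(0)}\to Y^{(1)}$ as the homotopy moving
      each vertex~$v$ along~$p_v$.
  \end{itemize}
  On vertices, $\mathbf h\circ\mathbf g=r$ and $\mathbf g\circ\mathbf h$ is the
  identity of~$M$. So $(Y,Y',\mathbf g,\mathbf h,\mathbf P)$ is a $1$-rebuilding.

  \smallskip
  \emph{Step 4: The quality.}
  The graph~$Y'$ has $|M|$ vertices and $d|M|$ edges, while $Y$ has $n$ vertices
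  and $dn$ edges. The bound on cells is therefore~\eqref{eq:marks}.

  The map~$r$ is at most $N$-to-one, and $c$ induces a coordinate projection on
  $1$-chains. Together with Step~2 and Lemma~\ref{lem:norm}, this gives
  \[
    \|g_0\|\le\sqrt N,\qquad \|g_1\|\le(2N^2)^{d-1},\qquad
    \|h_0\|\le1,\qquad \|\rho_0\|\le N^2 .
  \]
  Define $\sigma,\tau\colon C_1(Y')\to C_0(Y)$ by $\sigma[v,t_i]=v$ and
  $\tau[v,t_i]=vt_i$. Both have norm at most~$\sqrt d$. We have
  $\partial'_1=g_0(\tau-\sigma)$, and $h_1$ is the inclusion plus $\rho_0\tau$.
  Thus
  \[
    \|\partial_1'\|\le2\sqrt{dN},\qquad \|h_1\|\le1+\sqrt d\,N^2 .
  \]
  Since $2\sqrt d\le2^d$ and $N\le2T$, all six norms are at most
  $(2N^2)^d\le(8T^2)^d$. Their logarithms are hence at most $3d(1+\log T)$.
\end{proof}

\begin{remark}[classifying spaces]
  Although Definition~\ref{def:rebuilding} does not require it, the rebuilding
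  extends to a homotopy equivalence. Indeed, $t_i$ and $a_i^kt_ib_i^{-k}$
  represent the same group element, so $f$ is homotopic in~$Y$ to the inclusion,
  relative to the vertices. For an edge~$\eta$ of~$Z$ from~$v$ to~$v'$, the path
  $\mathbf h(c(\eta))$ is homotopic to $p_v^{-1}\eta\,p_{v'}$ relative to its
  endpoints. So $\mathbf P$ extends to a homotopy in~$Y$ from the inclusion
  of~$Y^{(1)}$ to $\mathbf h\circ\mathbf g$. In particular, $\mathbf h$ induces a
  surjection $\pi_1(Y')\to\pi_1(Y)$. After attaching cells of dimension at
  least~$2$ to~$Y'$, we can thus extend $\mathbf h$ to a homotopy equivalence.
  Any homotopy inverse restricts on~$Y^{(1)}$ to a map homotopic to~$\mathbf g$,
  so $\mathbf g$ extends to a homotopy inverse. None of this affects the quality.
\end{remark}

\section{Application to the cheap 1-rebuilding property}
\label{sec:application}

\begin{thm}\label{thm:main}
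  Suppose that $\Gamma$ is inner-amenable, non-amenable, residually finite and
  virtually torsion-free, with a finite generating set~$S$. Then $\Gamma$ has
  the \coreb. For a suitable classifying space~$X$, one can take
  $\kappa_X=9(|S|+1)$.
\end{thm}

\begin{proof}
  Apply Theorem~\ref{thm:rebuild} to the conjugation chain from
  Theorem~\ref{thm:chain}.
\end{proof}

\begin{remark}[chain-commuting groups]
  A group is \emph{chain-commuting} if it is generated by a finite list of
  elements of infinite order in which neighbours commute. Deleting repetitions
  turns such a list into a conjugation chain. So Theorem~\ref{thm:rebuild} also
  reproves the \coreb\ for residually finite chain-commuting groups
  \cite[Proposition~10.15]{ABFG} \cite[Corollary~6.7]{Uschold}. It has no
  analogue in degree~$2$: the group $F_2\times F_2$ is chain-commuting but lacks
  the cheap $2$-rebuilding property \cite[Example~7.1]{Uschold}.
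\end{remark}

\appendix

\section{The cheap 1-rebuilding property}
\label{sec:def}

The following are the definitions of Abért, Bergeron, Fr\k{a}czyk and Gaboriau,
specialised to degree~$1$.

\begin{defi}[rebuilding and quality, {\cite[Definitions~1 and~2]{ABFG}}]
  \label{def:rebuilding}
  A \emph{$1$-rebuilding} of a CW-complex~$Y$ with finite $1$-skeleton consists
  of a CW-complex~$Y'$ with finite $1$-skeleton, cellular maps
  $\mathbf g\colon Y^{(1)}\to Y'^{(1)}$ and $\mathbf h\colon Y'^{(1)}\to Y^{(1)}$,
  and a cellular homotopy $\mathbf P\colon[0,1]\times Y^{(0)}\to Y^{(1)}$ from
  the inclusion to $\mathbf h\circ\mathbf g|_{Y^{(0)}}$. In addition,
  $\mathbf g\circ\mathbf h|_{Y'^{(0)}}$ must be homotopic to the inclusion
  within~$Y'^{(1)}$.

  Write $g_j$ and $h_j$ for the induced maps on cellular $j$-chains,
  $\rho_0\colon C_0(Y)\to C_1(Y)$ for the map induced by~$\mathbf P$, and
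  $\partial'_1$ for the boundary map of~$Y'$. For $T,\kappa\ge1$, the rebuilding
  has \emph{quality $(T,\kappa)$} if
  \begin{itemize}
    \item for $j\in\{0,1\}$, the number of $j$-cells of~$Y'$ is at most
      $\kappa/T$ times the number of $j$-cells of~$Y$, and
    \item $\log\|\varphi\|\le\kappa(1+\log T)$ for all
      $\varphi\in\{g_0,g_1,h_0,h_1,\rho_0,\partial'_1\}$.
  \end{itemize}
\end{defi}

\begin{defi}[Farber sequences and neighbourhoods, {\cite[Section~10.1]{ABFG}}]
  Let $\Sub\subseteq\{0,1\}^\Gamma$ be the space of finite index subgroups
  of~$\Gamma$, with the topology of pointwise convergence. For
  $\gamma\in\Gamma$, let $\fx_{\Gamma,\gamma}(\Lambda)$ be the proportion of
  cosets of~$\Lambda$ that are fixed by~$\gamma$; left and right cosets give the
  same number. A sequence $(\Gamma_i)$ in~$\Sub$ is a \emph{Farber sequence} if
  $\fx_{\Gamma,\gamma}(\Gamma_i)\to0$ for all $\gamma\ne e$. A \emph{Farber
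  neighbourhood} is an open, conjugation-invariant subset of~$\Sub$ that
  contains all but finitely many terms of each Farber sequence.
\end{defi}

\begin{remark}\label{rem:discrete}
  If $\Gamma$ is finitely generated, then $\Sub$ is discrete. Indeed, a finite
  index subgroup~$\Lambda$ is singled out by finitely many membership
  conditions: it contains a finite generating set of~$\Lambda$, and it avoids a
  set of representatives of the other cosets.
\end{remark}

\begin{defi}[\coreb, {\cite[Definition~10.5]{ABFG}}]
  A countable, residually finite group~$\Gamma$ has the \emph{\coreb} if one can
  choose a $K(\Gamma,1)$-complex~$X$ with finite $1$-skeleton and a constant
  $\kappa_X\ge1$ as follows. Each $T\ge1$ admits a Farber neighbourhood~$U$ such
  that all coverings of~$X$ associated with subgroups in~$U$ have
  $1$-rebuildings of quality $(T,\kappa_X)$.
\end{defi}

\end{document}
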